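\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}{Corollary}
\renewcommand{\theacorollary}{\Alph{acorollary}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}

\begin{document}

\title[A short proof of polynomial stability]{A short proof of polynomial
stability for Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a conjugation-invariant subset of a finite group. Bianchi and Miller
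proved that each homology group of the Hurwitz space
$\coprod_n\mathrm{Hur}_n(Q)$, with coefficients in a Noetherian ring, is
finitely generated over the ring of components. We give a short proof, in which
Hurwitz space is filtered by the number of branch points that tie for being
rightmost. Excision and the exact sequence of a pair take the place of the arc
complex, the Koszul-like complex and the spectral sequence. We also recover the
quasi-polynomial growth of Betti numbers, and homological stability for large
total monodromy.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite group $G$ and a non-empty subset $Q\subseteq G$ closed under
conjugation. The braid group $\Br_n$ acts on $Q^n$, and the homotopy quotient
$\Hur_n(Q)$ is a space of branched $G$-covers of the plane with $n$ branch
points and local monodromies in $Q$. The behaviour of its homology for large $n$
has been studied intensively since Ellenberg--Venkatesh--Westerland \cite{EVW}
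related it to the Cohen--Lenstra heuristics.

In general the Betti numbers of $\Hur_n(Q)$ are unbounded in $n$. Bianchi and
Miller \cite{BM} showed that their growth is nevertheless governed by a
finiteness theorem, valid for every $G$ and $Q$. The purpose of this note is to
prove that theorem by elementary means.

\subsection{Statement of results}
Concatenation makes $\Hur(Q)=\coprod_{n\ge0}\Hur_n(Q)$ a topological monoid.
Hence $A=H_0(\Hur(Q);\Z)$ is a ring, and $H_i(\Hur(Q);R)$ is a left
$A\otimes R$-module for every commutative ring $R$. All statements in this
subsection are due to Bianchi and Miller, and the first is their main theorem.

\begin{atheorem}\label{thm:A}
If $R$ is a commutative Noetherian ring, then $H_i(\Hur(Q);R)$ is a finitely
generated $A\otimes R$-module for every $i\ge0$.
\end{atheorem}

The idea of the proof is as follows. Suppose that every configuration in an
$i$-cycle has a unique rightmost point. Then this point can be pulled away from
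the others, and the cycle is a sum of stabilised cycles. The obstruction is the
locus where $p\ge2$ points tie for being rightmost. This locus has codimension
$p-1$, and it is again a union of Hurwitz spaces, so the obstruction lies in
$H_{i-p+1}(\Hur(Q);R)$. Adding a point on the left does not affect ties on the
right, so the obstructions form $A\otimes R$-modules. These are finitely
generated by induction on $i$, because $A\otimes R$ is Noetherian.

The proof of Theorem \ref{thm:A} is complete at the end of Subsection
\ref{subsec:proofA}. The rest of the note derives the following consequences.
For $\omega\in G$, let $\Hur(Q)_\omega\subseteq\Hur(Q)$ be the union of the
components with total monodromy $\omega$.

\begin{atheorem}\label{thm:B}
If $R$ is a commutative Noetherian ring, then $H_i(\Hur(Q)_\omega;R)$ is a
finitely generated $H_0(\Hur(Q)_1;R)$-module for all $i\ge0$ and $\omega\in G$.
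\end{atheorem}

Throughout, $\ell\ge1$ is an integer with $a^\ell=1$ for all $a\in Q$. Let
$k(G,Q,\omega)$ be the largest number of $H$-conjugacy classes in $Q\cap H$, as
$H$ runs over the subgroups of $G$ containing $\omega$, and put
$k(G,Q)=k(G,Q,1)$.

\begin{acorollary}\label{cor:A}
Let $\F$ be a field and $i\ge0$. For large $n$ in a fixed residue class modulo
$\ell$, the number $\dim H_i(\Hur_n(Q)_\omega;\F)$ is a polynomial in $n$ of
degree less than $k(G,Q,\omega)$, and $\dim H_i(\Hur_n(Q);\F)$ is a polynomial
in $n$ of degree less than $k(G,Q)$.
\end{acorollary}

Write $[a]\in A$ for the class of the point $a\in Q=\Hur_1(Q)$.

\begin{atheorem}\label{thm:C}
Suppose that $Q$ is one conjugacy class, and that $\omega\in G$ satisfies
$\langle\omega,a\rangle=G$ for all $a\in Q$. Let $R$ be any commutative ring and
$i\ge0$. For all large $n$, left multiplication
\[
[a]^\ell\cdot-\colon H_i(\Hur_n(Q)_\omega;R)\to H_i(\Hur_{n+\ell}(Q)_\omega;R)
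\]
is an isomorphism and does not depend on $a\in Q$.
\end{atheorem}

\subsection{Connections to earlier work}
The proof in \cite{BM} follows the strategy of \cite{EVW}. It resolves
$\Hur_n(Q)$ by the arc complex of Hatcher--Wahl \cite{HW}, which is contractible
by a theorem of Damiolini \cite{Dam}. It then computes the face maps, in order
to identify the rows of the resulting spectral sequence with Koszul-like
complexes. Finally, it shows by a chain homotopy that stabilisation acts
trivially on the homology of these complexes.

We keep two ingredients of \cite{BM}: the induction on $i$, and the
Noetherianity of $A\otimes R$, whose short proof we repeat. The three steps just
listed are removed, for two reasons. First, the groups on the $E^1$-page of that
spectral sequence can be obtained directly by excision, with no connectivity
theorem. Second, no differential has to be known: a subquotient of a Noetherian
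module is finitely generated, whichever subquotient it is. Besides basic facts
about homology and the Hilbert basis theorem, the only input to our proof of
Theorem \ref{thm:A} is that planar configuration spaces classify braid groups.

Our filtration is a coarsening of the stratification by vertical lines of
Fox--Neuwirth \cite{FN} and Fuks \cite{Fuks}, which was applied to Hurwitz
spaces by Ellenberg--Tran--Westerland \cite{ETW}. Proving stability by an
induction over strata is a classical method; see for instance Segal
\cite{Segal}. The relations used in Section \ref{sec:growth} and the argument of
Section \ref{sec:large} come from \cite{BM}. Our bound on the degree in
Corollary \ref{cor:A} is in the spirit of S\'eguin's study of the spectrum of
the ring of components \cite{Seguin}.

Like \cite{BM}, we obtain no explicit stable range. Randal-Williams \cite{RW}
recast the argument of \cite{EVW} in the language of higher algebra. Building on
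this, Landesman--Levy \cite{LL} proved a linear vanishing range for the derived
quotient of $C_*(\Hur(Q))$ by powers of the classes $[a]$, which is a
quantitative counterpart of Theorem \ref{thm:A}. They went on to prove integral
stability for spaces of connected covers. Explicit vanishing and stability lines
for braided vector spaces are due to Ellenberg--Shusterman \cite{ES}, using the
spectral sequence of \cite{EVW}, and to Ma \cite{Ma1,Ma2}, using block
filtrations of the complexes of \cite{ETW}. None of these results is used below.

\section{Preliminaries}
We fix a commutative ring $R$ and take all homology with coefficients in $R$.

\subsection{Hurwitz spaces and group homology}
Put $b^a=a^{-1}ba$. The standard generator $\sigma_j\in\Br_n$ acts on $Q^n$ by
replacing the entries $(b,a)$ in positions $j,j+1$ with $(a,b^a)$. This action
preserves the \emph{total monodromy} $a_1\cdots a_n$ of a tuple
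$\ua=(a_1,\dots,a_n)$. Since $\Hur_n(Q)$ is the homotopy quotient, we have
\[
M_i:=H_i(\Hur(Q))=\bigoplus_{n\ge0}H_i(\Br_n;RQ^n),
\]
where $RQ^n$ is the free $R$-module on $Q^n$. We call $n$ the \emph{weight}.
Products are induced by the concatenation of tuples and the inclusions
$\Br_m\times\Br_n\subseteq\Br_{m+n}$.

The $R$-algebra $A_R:=A\otimes R=M_0$ is generated by the elements $[a]$ of
weight one, and these satisfy
\begin{equation}\label{eq:rel}
[b][a]=[a][b^a].
\end{equation}
Let $A_+\subset A_R$ be the ideal spanned by the elements of positive weight.

We use the triviality of inner automorphisms \cite[III.8]{Brown}: if $V$ is a
module over a group $\Gamma$ and $\beta\in\Gamma$, then the maps
$\gamma\mapsto\beta\gamma\beta^{-1}$ and $v\mapsto\beta v$ together induce the
identity of $H_*(\Gamma;V)$. In particular, conjugate subgroups of $\Gamma$ have
the same image in $H_*(\Gamma;V)$.

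\begin{lem}\label{lem:leftright}
For every $i\ge0$ we have $A_+M_i=M_iA_+$.
\end{lem}
\begin{proof}
Let $n\ge1$. Over the subgroup $1\times\Br_{n-1}$, the module $RQ^n$ is a sum of
copies of $RQ^{n-1}$ indexed by the first entry. Hence the part of weight $n$ of
$A_+M_i=\sum_a[a]M_i$ is the image of
\[
H_i(1\times\Br_{n-1};RQ^n)\to H_i(\Br_n;RQ^n).
\]
The same holds for $M_iA_+$ and the subgroup $\Br_{n-1}\times1$. These two
subgroups are conjugate, as $\delta=\sigma_1\cdots\sigma_{n-1}$ satisfies
$\delta\sigma_j\delta^{-1}=\sigma_{j+1}$ for $j\le n-2$.
\end{proof}

\subsection{Hurwitz spaces as coverings}
Let $C_n$ be the space of $n$-element subsets of the half-plane
$\bH=(0,\infty)\times\R$. The configurations whose points have distinct
$x$-coordinates form a contractible subset $O_n\subseteq C_n$, which serves as
basepoint. The space $C_n$ is a $K(\Br_n,1)$, and $\sigma_j$ is the half twist
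of the $j$th and $(j+1)$st points from the left \cite{FN}.

Let $X_n\to C_n$ be the covering associated with the $\Br_n$-set $Q^n$. Over
$O_n$ it is $O_n\times Q^n$, and we refer to the second coordinate as the tuple
of \emph{labels}. Then $X_n\simeq\Hur_n(Q)$, so $X=\coprod_nX_n$ satisfies
$H_i(X)=M_i$. The map
\[
s\colon C_n\to C_{n+1},\qquad s(P)=\{(1,0)\}\cup\bigl(P+(1,0)\bigr),
\]
adds a point on the left. It sends $O_n$ into $O_{n+1}$ and $\sigma_j$ to
$\sigma_{j+1}$. For $a\in Q$ it therefore has a unique lift $s_a\colon X\to X$
which changes the labels by $\ua\mapsto(a,\ua)$. On homology, $s_a$ induces left
multiplication by $[a]$.

\section{Noetherianity of the ring of components}
Let $S=R[u_a:a\in Q]$ be a polynomial ring, with variables of weight $\ell$.

\begin{lem}[{\cite[\S3]{BM}}]\label{lem:noeth}
The elements $[a]^\ell$ are central in $A_R$, and $u_a\mapsto[a]^\ell$ makes
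$A_R$ a finitely generated $S$-module. If $R$ is Noetherian, then $A_R$ is left
Noetherian.
\end{lem}
\begin{proof}
By \eqref{eq:rel} we have $[b][a]^\ell=[a]^\ell[b^{a^\ell}]=[a]^\ell[b]$, which
proves centrality. In a monomial $[a_1]\cdots[a_n]$ with $n>|Q|(\ell-1)$, some
letter $[a]$ occurs at least $\ell$ times. Relation \eqref{eq:rel} moves an
occurrence of $[a]$ one step to the left, without altering it or the letters
that followed it. Moving the first $\ell$ occurrences to the front, in order,
rewrites the monomial as $[a]^\ell$ times a shorter one. So the monomials of
length at most $|Q|(\ell-1)$ generate $A_R$ over $S$. If $R$ is Noetherian, then
so is $S$, and every left ideal of $A_R$ is finitely generated already over $S$.
\end{proof}

\section{The filtration by the last column}
\subsection{A neighbourhood of each stratum}
\begin{defn}
For a configuration $P$, let $\rho(P)$ be the largest $x$-coordinate of a point
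of $P$, with $\rho(\emptyset)=0$. The \emph{last column} of $P$ is the set of
its points with $x$-coordinate $\rho(P)$. For $p\ge1$, let $F_p\subseteq X$ be
the part lying over the configurations whose last column has at most $p$ points.
\end{defn}

Each $F_p$ is open, since a small perturbation cannot enlarge the last column,
and $X_n\subseteq F_p$ for $n\le p$. Moreover $s_a(F_p)\subseteq F_p$, because
$s$ merely translates the last column of a non-empty configuration, and
$s(\emptyset)$ is a single point.

Let $W_p\subseteq\bH^p$ be the convex set of tuples
$w=((x_1,y_1),\dots,(x_p,y_p))$ with $y_1<\dots<y_p$. Let $L_p\subseteq W_p$ be
the locus $x_1=\dots=x_p$.

\begin{lem}\label{lem:chart}
For $p\ge1$ there is an open embedding
$e_p\colon X\times Q^p\times W_p\to F_p$ with the following properties.
\begin{enumerate}
\item The image of $X\times Q^p\times L_p$ is the set of all points of $X$ whose
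last column has exactly $p$ points.
\item For all $a\in Q$ we have $s_a\circ e_p=e_p\circ(s_a\times\id\times\id)$.
\item For $b\in Q$ and $w\in W_1$, the map $e_1(-,b,w)\colon X\to X$ induces
right multiplication by $[b]$.
\end{enumerate}
\end{lem}
\begin{proof}
Define $e\colon C_n\times W_p\to C_{n+p}$ by
\[
e(P,w)=P\cup\{(\rho(P)+x_j,\,y_j):1\le j\le p\}.
\]
Its image is the open set of configurations in which $p$ points of distinct
heights lie strictly to the right of all the others. From such a configuration
one reads off $P$ and $w$ continuously, so $e$ is an open embedding. The last
column of $e(P,w)$ consists of some of the $p$ new points, and of all of them
exactly when $w\in L_p$. Every configuration whose last column has $p$ points is
in the image, since the points of a column have distinct heights.

Put $w^0=((1,1),\dots,(p,p))$. Then $e$ sends $O_n\times\{w^0\}$ into $O_{n+p}$.
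As $W_p$ is contractible, $e$ induces on fundamental groups the inclusion
$\Br_n\times1\subseteq\Br_{n+p}$. This subgroup acts on $Q^{n+p}=Q^n\times Q^p$
through the first factor only, so the pull-back of $X_{n+p}$ along $e$ is
$X_n\times Q^p\times W_p$. Let $e_p$ be the resulting map to $X_{n+p}$, for all
$n$ at once. It is a homeomorphism onto the part of $X$ lying over the image of
$e$, and over $O_n\times\{w^0\}$ it concatenates labels. This proves (1) and
(3).

We have $\rho(s(P))=\rho(P)+1$ for every $P$, including the empty one, and hence
$s\circ e=e\circ(s\times\id)$. The two sides of (2) are therefore lifts of the
same map. Over $O_n\times\{w^0\}$ both act on labels by
$(\ua,\ub)\mapsto(a,\ua,\ub)$. Since $C_n\times W_p$ is connected, they agree
everywhere.
\end{proof}

\subsection{The induced filtration of homology}
\begin{prop}\label{prop:filtration}
For $i\ge1$ there are left $A_R$-submodules
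\[
A_+M_i=N_1\subseteq N_2\subseteq\dots\subseteq N_{i+1}=M_i
\]
such that, for $2\le p\le i+1$, the quotient $N_p/N_{p-1}$ is a subquotient of
the left $A_R$-module $(M_{i-p+1})^{\oplus Q^p}$.
\end{prop}
\begin{proof}
Let $N_p$ be the image of $H_i(F_p)\to H_i(X)=M_i$. It is a left submodule,
because the maps $s_a$ preserve $F_p$. The space $F_1$ is the disjoint union of
the point $X_0$ and the image of $e_1$. So Lemmas \ref{lem:chart}(3) and
\ref{lem:leftright} give
\[
N_1=\sum_{b\in Q}M_i[b]=M_iA_+=A_+M_i.
\]

Now let $p\ge2$. By Lemma \ref{lem:chart}(1), the space $F_p$ is the union of
the open sets $F_{p-1}$ and $\operatorname{im}e_p$, and their intersection
corresponds to $X\times Q^p\times(W_p\setminus L_p)$. Using the ratios $x_j/x_1$
as normal coordinates, we see that the pair $(W_p,W_p\setminus L_p)$ is
homeomorphic to $L_p\times(\R^{p-1},\R^{p-1}\setminus0)$, and $L_p$ is
contractible. Excision and the suspension isomorphism give
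\begin{equation}\label{eq:excision}
H_i(F_p,F_{p-1})\cong H_i\bigl(X\times Q^p\times(W_p,W_p\setminus L_p)\bigr)
\cong(M_{i-p+1})^{\oplus Q^p}.
\end{equation}
By Lemma \ref{lem:chart}(2), this isomorphism carries $(s_a)_*$ to left
multiplication by $[a]$.

Consider the exact sequence
\[
H_i(F_{p-1})\to H_i(F_p)\to H_i(F_p,F_{p-1}).
\]
The cokernel of the first map embeds in the group \eqref{eq:excision} and
surjects onto $N_p/N_{p-1}$. Both the embedding and the surjection commute with
the operators $(s_a)_*$, and the elements $[a]$ generate $A_R$. Thus
$N_p/N_{p-1}$ is a subquotient of $(M_{i-p+1})^{\oplus Q^p}$ as an $A_R$-module.
In particular $N_p=N_{p-1}$ for $p>i+1$. Since $X_n\subseteq F_p$ for $n\le p$,
the union of the $N_p$ is $M_i$, and so $N_{i+1}=M_i$.
\end{proof}

\section{The inductive argument}
In this section $R$ is Noetherian.

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:proofA}
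The module $M_0=A_R$ is cyclic. Let $i\ge1$, and assume that $M_0,\dots,M_{i-1}$
are finitely generated. Since $A_R$ is left Noetherian, each quotient
$N_p/N_{p-1}$ in Proposition \ref{prop:filtration} is finitely generated. Hence
so is $M_i/A_+M_i$.

Choose finitely many homogeneous elements of $M_i$ that generate this quotient,
and let $M'$ be the submodule they generate. Then $M_i=M'+A_+M_i$. Thus every
class of weight $n$ is, modulo $M'$, a sum of multiples of classes of smaller
weight. By induction on $n$ we get $M_i=M'$. \qed

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:proofB}
By Theorem \ref{thm:A} and Lemma \ref{lem:noeth}, $M_i$ is finitely generated
over $S$. The classes $[a]^\ell$ have trivial total monodromy, so $S$ acts
through $H_0(\Hur(Q)_1)$, and
\[
M_{i,\omega}:=H_i(\Hur(Q)_\omega)
\]
is a direct summand of the $S$-module $M_i$. It is therefore finitely generated
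over $S$, and a fortiori over $H_0(\Hur(Q)_1)$. \qed

\section{Growth of Betti numbers}\label{sec:growth}
The following relations hold over any commutative ring $R$.

\begin{lem}\label{lem:relations}
For $a,b\in Q$, the polynomials $(u_b-u_{b^a})u_a$ and $u_b-u_{b^\omega}$
annihilate $M_{i,\omega}$.
\end{lem}
\begin{proof}
By \eqref{eq:rel} and centrality, $[b]^\ell[a]=[a][b^a]^\ell=[b^a]^\ell[a]$.
Multiplying by $[a]^{\ell-1}$ gives the first relation.

Let $\beta_{m,n}\in\Br_{m+n}$ be the positive braid that passes the block of the
first $m$ strands across the block of the last $n$. It conjugates
$\Br_m\times\Br_n$ to $\Br_n\times\Br_m$ by exchanging the factors. It sends
$(\ub,\ua)$ to $(\ua,\ub^g)$, where $g$ is the total monodromy of $\ua$. Hence
$\beta=\beta_{n,\ell}\beta_{\ell,n}$ centralises the copy of $\Br_n$ on the last
$n$ strands. If $\ua$ has total monodromy $\omega$, then $(b^\omega)^\ell=1$
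gives
\[
\beta\cdot(b,\dots,b,\ua)=(b^\omega,\dots,b^\omega,\ua).
\]
So the maps defining the actions of $u_b$ and $u_{b^\omega}$ on $M_{i,\omega}$
differ by the inner automorphism given by $\beta$, and they agree on homology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Take $R=\F$, and let $J\subseteq S$ be the ideal generated by the polynomials of
Lemma \ref{lem:relations}. By Subsection \ref{subsec:proofB}, $M_{i,\omega}$ is
a finitely generated graded $S/J$-module.

Regard a zero of $J$ over the algebraic closure as a function
$\xi\colon Q\to\overline\F$. Let $H$ be the subgroup generated by $\omega$ and
by the elements $a$ with $\xi(a)\ne0$. Then $\xi$ vanishes outside $Q\cap H$,
and the equations say that $\xi$ is invariant under conjugation by the
generators of $H$. So the zero set of $J$ lies in a finite union of linear
subspaces of dimension at most $k(G,Q,\omega)$. The Krull dimension of $S/J$ is
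thus at most $k(G,Q,\omega)$.

The part of $M_{i,\omega}$ with weights in a fixed residue class modulo $\ell$
is a direct summand. Its Hilbert polynomial has degree less than the Krull
dimension of $S/J$, which proves the first claim. The second follows by summing
over $\omega$, since $k(G,Q,\omega)\le k(G,Q)$.
\end{proof}

\section{Stability for large total monodromy}\label{sec:large}
\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $M=M_{i,\omega}$ and $M^+=\sum_au_aM$. For $z\in u_aM$, the function
$b\mapsto u_bz$ on $Q$ is invariant under conjugation by $a$ and by $\omega$, by
Lemma \ref{lem:relations}. These two elements generate $G$, which acts
transitively on $Q$, so the function is constant. Hence, over any $R$, all the
variables $u_b$ act in the same way on $M^+$.

Suppose first that $R=\Z$. As $M$ is finitely generated over $S$, the submodule
$M^+$ agrees with $M$ in large weights. It is finitely generated over $S$, and
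therefore over $\Z[u_a]$ for any one $a\in Q$. The kernel and cokernel of $u_a$
on $M^+$ are finitely generated graded $\Z[u_a]$-modules annihilated by $u_a$,
so they vanish in large weights. Thus $u_a$ is an isomorphism in large weights.

The operator $u_a$ is induced by the map of spaces $s_a^\ell$. Applying the
integral case in degrees $i$ and $i-1$, the universal coefficient theorem shows
that $u_a$ is an isomorphism in large weights for every $R$. In particular
$M=M^+$ in large weights, where $u_a$ is independent of $a$ by the first
paragraph.
\end{proof}

\end{document}
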